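\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\msi}{\mathscr{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ov}{\overline}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
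\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A congruence for central $L$-values of Gross curves]{A congruence modulo $2$ for the central $L$-values of the Gross family of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kezuka and Li on the exact $2$-adic valuation, and hence the non-vanishing, of the central $L$-values of a family of quadratic twists of the Gross curve attached to $\BQ(\sqrt{-q})$, for every prime $q\equiv 7\bmod 8$. The original computation of the valuation combines descent, an Iwasawa main conjecture and Zhao's induction. Ours uses none of these. We write the $L$-value as one weighted sum of values of the Eisenstein series of weight one, show by the duplication formula that twice each value is congruent to the Hasse invariant modulo $2$, and count the terms.
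\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $K=\BQ(\sqrt{-q})\subset\BC$, where $q\equiv 7\bmod 8$ is a prime. Write $\CO_K$ for its ring of integers, $h$ for its class number and $H\subset \BC$ for its Hilbert class field. Two features of $K$ drive everything below: $h$ is odd, and $2$ splits in $K$. We fix a prime $\fp$ of $K$ above $2$.

Let $A$ be the Gross curve \cite{Gross80}, that is, the $\BQ$-curve over $\BQ(j(\CO_K))$ with invariant $j(\CO_K)$ and minimal discriminant $(-q^3)$. By \cite{Gross82}, it has a global minimal equation
\begin{equation}\label{model}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\CO_H.
\end{equation}
The period lattice of $dx/(2y+a_1x+a_3)$ has the form $\CL=\Omega_\infty\CO_K$.

The first proof that $L(A/H,1)\neq0$, due to Rohrlich \cite{Ro}, was analytic. Rodriguez Villegas \cite{RV} obtained a second one from a formula for the square roots of the Hecke $L$-values involved, and Yang \cite{Yang} treated twists by discriminants which are small in terms of $q$. Here we are concerned with an infinite family of twists for each $q$.

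Let $\fR$ be the set of products $R=r_1\cdots r_k$ of $k\geq0$ distinct primes, each congruent to $1$ modulo $4$ and inert in $K$. For $R\in\fR$, let $A^{(R)}$ be the twist of $A$ by $H(\sqrt R)/H$. Its Hecke character can be written as $\psi_R=\phi_R\circ N_{H/K}$ with $\phi_R$ a Hecke character of $K$. The values of $\phi_R$ generate a field $T$ over $K$, and $T$ has exactly one prime $\fP$ of degree one above $\fp$ (Proposition~\ref{special}). Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.1]{KL}.

\begin{thm}[Kezuka--Li]\label{main}
Let $q\equiv7\bmod 8$ be a prime and let $R=r_1\cdots r_k\in\fR$. Then $L(\ov\phi_R,1)\sqrt R/\Omega_\infty$ lies in $TH$, and
\[
\ord_{\CP}\left(\frac{L(\ov\phi_R,1)\sqrt R}{\Omega_\infty}\right)=k-1
\]
at every prime $\CP$ of $TH$ above $\fP$. Moreover $L(A^{(R)}/H,1)\neq0$, and the groups $A^{(R)}(H)$ and $\Sha(A^{(R)}/H)$ are finite.
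\end{thm}

We shall read off the valuation from an explicit congruence. Let $\msi$ be the ring of algebraic numbers which are integral at all primes above $2$, and let $\phi$ be the twist of $\phi_R$ by the character of $K(\sqrt R)/K$.

\begin{thm}\label{cong}
Let $\fC$ be a set of $h$ integral ideals of $K$, prime to $2qR$, which represent the ideal classes. Then $2^{1-k}L(\ov\phi_R,1)\sqrt R/\Omega_\infty$ lies in $\msi$, and
\begin{equation}\label{eq-cong}
2^{1-k}\,\frac{L(\ov\phi_R,1)\sqrt R}{\Omega_\infty}\equiv a_1\sum_{\fa\in\fC}\phi(\fa)^{-1}\pmod{2\msi}.
\end{equation}
\end{thm}

The right-hand side is a unit at $\CP$. Indeed, $a_1$ reduces to the Hasse invariant of an ordinary curve, and the sum has an odd number of terms, each congruent to $1$ modulo $\fP$.

Let us compare this with the earlier proofs. Theorem~\ref{main} was obtained for $q=7$ by Coates, Li, Tian and Zhai \cite{CLTZ}, for $q\equiv7\bmod16$ by Coates and Li \cite{CL,CL2}, and in general in \cite{KL}. The proof in \cite{KL} first settles the case $R=1$. This takes a $2$-descent on the restriction of scalars of $A$, a comparison of Selmer groups up a $\BZ_2$-tower, the vanishing of a $\mu$-invariant, and a main conjecture at the prime $2$. It then reaches general $R$ by Zhao's induction on $k$, which in this setting needs the further fact, drawn from \cite{BG}, that ratios of the algebraic $L$-values lie in $T$. The proof below omits all of these steps and treats every $q$ and $R$ at once. It rests on two observations, each of which refines an existing idea.

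The first is that the Eisenstein series $\CE$ of weight one satisfies $2\CE(P)\equiv a_1\bmod 2$ at every point $P\neq 0$ of odd order. Coates, Kim, Liang and Zhao \cite[\S3]{CKLZ} proved that $2\CE(P)$ is integral above $2$, and that $\CE(P)$ is too when $2\mid a_1$. They used the addition formula and a lemma going back to Swinnerton-Dyer. The integrality of certain sums of two values of $\CE$ is proved in \cite[\S4]{CLTZ} and \cite[\S3]{CL2}. Our argument is of the same kind, but it keeps the residue, which turns a lower bound into an equality. That the Hasse invariant in characteristic $2$ lifts to forms of weight one and odd level is classical (see \cite[\S2.1]{Katz}). Nor do we claim the idea of testing a sum over the class group modulo a prime above $2$; compare \cite{RV}.

The second concerns Zhao's averaging over the twists by all divisors of $R$ \cite{Zhao}, \cite[\S2]{CKLZ}. In that method one discards the ideals divisible by a prime $r\mid R$, and the proper divisors of $R$ are then handled by induction. We give those ideals the weight $(r+1)/2$ instead. The proper divisors then contribute exactly zero, so no induction is needed.

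Apart from the definition of $A$ and the basic theory of complex multiplication, the computation of the valuation uses only the classical formula \eqref{kronecker}. The last clause of Theorem~\ref{main} requires the known theorem that non-vanishing implies finiteness, which we quote, as is done in \cite{KL}. The density and Birch--Swinnerton-Dyer statements deduced from Theorem~\ref{main} in \cite[\S1]{KL} follow as they do there.

In Section~\ref{S2} we recall what we need about $\phi$, $\fP$ and $a_1$. Section~\ref{S3} proves the congruence for $\CE$. In Section~\ref{S4} we express weighted Hecke $L$-values in terms of $\CE$ and obtain the rationality statement. In Section~\ref{S5} we choose the weight and prove both theorems.

\section{Preliminaries}\label{S2}

Throughout, we fix $R=r_1\cdots r_k\in\fR$ and a set $\fC$ as in Theorem~\ref{cong}. The letter $r$ denotes a prime factor of $R$, and $N$ denotes the absolute norm.

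Put $\fq=\sqrt{-q}\,\CO_K$. For $\alpha\in K$ integral at $\fq$, let $\epsilon(\alpha)\in\{0,\pm1\}$ be the Legendre symbol of its image in $\CO_K/\fq=\BF_q$. We have $\epsilon(-1)=-1$. We also have $\epsilon(r)=-1$, by quadratic reciprocity, because $r$ is inert in $K$.

By the construction of $A$ (see \cite[\S\S11--12]{Gross80} and \cite[\S2]{BG}), the Hecke character of $A/H$ is $\psi=\phi\circ N_{H/K}$. Here $\phi$ is any homomorphism from the group of fractional ideals of $K$ prime to $\fq$ into $\BC^\times$ such that
\begin{equation}\label{phi}
\phi(\alpha\CO_K)=\epsilon(\alpha)\alpha .
\end{equation}
There are $h$ choices of $\phi$, differing by characters of the class group, and everything below applies to each of them. The number $\phi(\fa)^h$ generates $\fa^h$. Hence $\phi(\fa)\ov\phi(\fa)=N\fa$, and $\phi(\fa)\in\msi^\times$ when $\fa$ is prime to $2$.

Every positive divisor $d$ of $R$ is $1$ modulo $4$, so the character of $K(\sqrt d)/K$ is given by the Jacobi symbol $\fb\mapsto\leg{N\fb}{d}$. The twist $\phi_d$ of $\phi$ by this character has conductor $d\fq$, and
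\[
L(\ov\phi_d,s)=\sum_{(\fb,\fq)=1}\leg{N\fb}{d}\frac{\ov\phi(\fb)}{(N\fb)^s},
\]
the sum being over integral ideals. As $\phi$ varies, $\phi_R$ runs through all the Hecke characters of $K$ with $\psi_R=\phi_R\circ N_{H/K}$. Deuring's theorem \cite[II.10.5]{Sil2} therefore gives
\begin{equation}\label{deuring}
L(A^{(R)}/H,s)=L(\psi_R,s)L(\ov\psi_R,s)=\prod_\phi L(\phi_R,s)L(\ov\phi_R,s).
\end{equation}

By \eqref{phi}, the field $T$ is generated over $K$ by the $\phi(\fa)$ with $\fa\in\fC$, and it contains all values of $\phi$. The next proposition is well known (see \cite{BG} and \cite[\S2]{CL}). We include a direct proof.

\begin{prop}\label{special}
We have $[T:K]=h$. The prime $\fp$ is unramified in $T$, and exactly one prime $\fP$ of $T$ above $\fp$ has residue field $\BF_2$.
\end{prop}

\begin{proof}
Let $\fa$ be a fractional ideal prime to $\fq$ whose class has order $n>1$. Then $\gamma=\phi(\fa)^n\in K$ generates $\fa^n$, so it is not an $\ell$-th power in $K$ for any prime $\ell\mid n$. As $n$ is odd, $X^n-\gamma$ is irreducible over $K$ \cite[VI, Theorem 9.1]{LangA}, whence $\Tr_{T/K}\phi(\fa)=0$. Thus $\Tr_{T/K}(\phi(\fa)/\phi(\fa'))=0$ for distinct $\fa,\fa'\in\fC$. It follows that the $\phi(\fa)$ with $\fa\in\fC$ are linearly independent over $K$. By \eqref{phi} their span is a ring, so it is $T$, and $[T:K]=h$.

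Let $I$ be the group of fractional ideals prime to $2q$, and identify $K_\fp$ with $\BQ_2$. Composition with $\phi$ matches the $h$ embeddings of $T$ into $\ov{\BQ}_2$ over $K$ with the $h$ homomorphisms $I\to\ov{\BQ}_2^\times$ satisfying \eqref{phi}. Since $h$ is odd, each element of $\BZ_2^\times$ has a unique $h$-th root in $\BZ_2^\times$. Hence $\phi^0(\fa)=\phi(\fa^h)^{1/h}\in\BZ_2^\times$ is one of these homomorphisms. The others are the $\phi^0\nu$, with $\nu$ a non-trivial character of the class group. As $\nu$ has odd order, the values of $\phi^0\nu$ generate a non-trivial unramified extension of $\BQ_2$.
\end{proof}

\begin{lem}\label{hasse}
The coefficient $a_1$ is a unit at every prime of $H$ above $2$.
\end{lem}

\begin{proof}
The equation \eqref{model} has good reduction at such a prime. Since $2$ splits in $K$, Deuring's criterion \cite[Ch.~13, Theorem 12]{LangE} shows that the reduced curve is ordinary, so it has a geometric point of order $2$. If $a_1$ reduced to zero, negation on the reduced curve would be $(x,y)\mapsto(x,y+a_3)$. This map is not the identity, so it would fix no affine point, which is a contradiction.
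\end{proof}

\section{The Eisenstein series of weight one at points of odd order}\label{S3}

Let $\wp$ and $\zeta$ be the Weierstrass functions of $\CL$. We identify $\BC/\CL$ with $A(\BC)$ by means of
\begin{equation}\label{unif}
x=\wp(z)-\frac{a_1^2+4a_2}{12},\qquad 2y+a_1x+a_3=\wp'(z).
\end{equation}
For $z\notin\CL$, the Kronecker series
\[
\CE(z,s)=\sum_{\omega\in\CL}\frac{\ov{z+\omega}}{|z+\omega|^{2s}}
\]
converges absolutely for $\mathrm{Re}(s)>3/2$ and extends to an entire function of $s$. Its value at $s=1$ is
\begin{equation}\label{kronecker}
\CE(z):=\CE(z,1)=\zeta(z)-c_1z-c_2\ov z,
\end{equation}
where the constants $c_1,c_2$ depend only on $\CL$ (see \cite[Ch.~VIII]{Weil} or \cite[Proposition 1.5]{GS}). As $\CE$ is $\CL$-periodic, we regard it as a function on $A(\BC)\setminus\{0\}$.

\begin{prop}\label{eis}
Let $P\neq0$ be a point of odd order on $A$. Then $2\CE(P)\in\msi$ and
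\[
2\CE(P)\equiv a_1\pmod{2\msi}.
\]
Moreover, $\CE(P)^\sigma=\CE(P^\sigma)$ for all $\sigma\in\Gal(\ov\BQ/H)$.
\end{prop}

\begin{proof}
Let $\lambda=dy/dx$ be the slope of the tangent to \eqref{model}. It is a rational function on $A$, defined over $H$ and regular away from the $2$-torsion. For a point $Q\neq0$ of odd order, the group law \cite[III.2.3]{Sil1} gives
\[
\lambda(Q)^2+a_1\lambda(Q)=a_2+2x(Q)+x(2Q).
\]
Non-zero points of odd order have coordinates in $\msi$ \cite[VII.3.4]{Sil1}. Thus $\lambda(Q)$ is a root of a monic polynomial over $\msi$, and so $\lambda(Q)\in\msi$.

Differentiating \eqref{unif} gives $\wp''/\wp'=2\lambda+a_1$. By \eqref{kronecker} and the duplication formula for $\zeta$,
\[
\CE(2z)-2\CE(z)=\zeta(2z)-2\zeta(z)=\frac{\wp''(z)}{2\wp'(z)}=\lambda(z)+\frac{a_1}{2}.
\]
In other words, the function $G=\CE+a_1/2$ satisfies $G(2Q)=2G(Q)+\lambda(Q)$. Choose $n\geq1$ with $2^nP=P$. Applying this relation $n$ times, we find
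\[
(1-2^n)\,G(P)=\sum_{j=0}^{n-1}2^{\,n-1-j}\lambda(2^jP).
\]
Since $1-2^n$ is odd, $G(P)$ lies in $\msi$, which gives the congruence. The same formula shows that $G(P)^\sigma=G(P^\sigma)$.
\end{proof}

\section{Weighted Hecke $L$-series at $s=1$}\label{S4}

For a function $f:\BZ/R\BZ\to\BZ$, define
\[
D(f,s)=\sum_{(\fb,\fq)=1}f(N\fb)\frac{\ov\phi(\fb)}{(N\fb)^s}.
\]
We evaluate $D(f,1)$ by the usual decomposition into Kronecker series (compare \cite[\S5]{GS}). We arrange it so that only the lattice $\CL$ occurs, and the conjugates of $A$ play no part.

Put $g=R\sqrt{-q}$, and for $\fa\in\fC$ let
\[
S_\fa=\{\alpha\in\fa^{-1}/g\CO_K:\ \epsilon(\alpha)=1\}.
\]
The map $\alpha\mapsto N(\alpha\fa)=\alpha\ov\alpha N\fa$ is an integer-valued quadratic form on $\fa^{-1}$, so it is well defined modulo $R$ on $S_\fa$. For $\alpha\in S_\fa$, let $P_\alpha$ be the point $\alpha\Omega_\infty/g$ of $\BC/\CL=A(\BC)$. It is non-zero because $\epsilon(\alpha)\neq0$, and it is killed by the odd integer $qR\,N\fa$.

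\begin{prop}\label{formula}
The series $D(f,s)$ extends to an entire function, and
\begin{equation}\label{eq-formula}
\frac{g\,D(f,1)}{\Omega_\infty}=\sum_{\fa\in\fC}\phi(\fa)^{-1}\sum_{\alpha\in S_\fa}f(N(\alpha\fa))\,\CE(P_\alpha).
\end{equation}
\end{prop}

\begin{proof}
We have $\CO_K^\times=\{\pm1\}$ and $\epsilon(-1)=-1$. Hence each integral ideal $\fb$ prime to $\fq$ is uniquely of the form $\beta\fa$ with $\fa\in\fC$, $\beta\in\fa^{-1}$ and $\epsilon(\beta)=1$. Then $\phi(\fb)=\beta\phi(\fa)$ by \eqref{phi}. Grouping the $\beta$ modulo $g\CO_K$, we obtain for $\mathrm{Re}(s)>3/2$
\[
D(f,s)=\sum_{\fa\in\fC}\frac{\ov\phi(\fa)}{(N\fa)^s}\sum_{\alpha\in S_\fa}f(N(\alpha\fa))\sum_{\beta\in\alpha+g\CO_K}\frac{\ov\beta}{|\beta|^{2s}}.
\]
Multiplication by $u=\Omega_\infty/g$ carries $g\CO_K$ onto $\CL$, so the innermost sum equals $\ov u^{\,-1}|u|^{2s}\CE(\alpha u,s)$. This is entire, and its value at $s=1$ is $u\,\CE(P_\alpha)$. Finally, $\ov\phi(\fa)/N\fa=\phi(\fa)^{-1}$.
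\end{proof}

\begin{cor}\label{rational}
The number $L(\ov\phi_R,1)\sqrt R/\Omega_\infty$ lies in $TH$.
\end{cor}

\begin{proof}
Take $f=\leg{\cdot}{R}$, so that $D(f,s)=L(\ov\phi_R,s)$. By Proposition~\ref{eis}, the right-hand side of \eqref{eq-formula} is algebraic. It suffices to show that each $\sigma\in\Gal(\ov\BQ/TH)$ multiplies it and $\sqrt R$ by the same sign.

Put $m=qR\prod_{\fa\in\fC}N\fa$, and let $A_m$ be the group of $m$-division points of $A$. Choose a prime $v\nmid 2m$ of $H$ whose Frobenius element in the abelian extension $H(A_m,\sqrt R)/H$ is the restriction of $\sigma$. By \eqref{phi}, $\beta=\psi(v)$ is the generator of $N_{H/K}v$ with $\epsilon(\beta)=1$. The endomorphism $\beta$ of $A$ reduces modulo $v$ to the Frobenius endomorphism \cite[II.10.4]{Sil2}, so $\sigma$ acts on $A_m$ as multiplication by $\beta$. Using Proposition~\ref{eis}, we get
\[
\CE(P_\alpha)^\sigma=\CE(P_{\beta\alpha}),\qquad (\sqrt R)^\sigma=\leg{N\beta}{R}\sqrt R .
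\]
The map $\alpha\mapsto\beta\alpha$ permutes $S_\fa$ and multiplies $f(N(\alpha\fa))$ by $\leg{N\beta}{R}$. Hence $\sigma$ multiplies \eqref{eq-formula} by this sign too.
\end{proof}

\section{The choice of weight and the $2$-adic valuation}\label{S5}

For $n\in\BZ$, define
\[
w(n)=\prod_{r\mid R}w_r(n),\qquad
w_r(n)=\begin{cases}
1&\text{if }\leg{n}{r}=1,\\[2pt]
0&\text{if }\leg{n}{r}=-1,\\[2pt]
(r+1)/2&\text{if } r\mid n.
\end{cases}
\]
This is an integer-valued function on $\BZ/R\BZ$. When $R=1$, it is the constant $1$.

\begin{lem}\label{weight}
We have $L(\ov\phi_R,1)=2^kD(w,1)$.
\end{lem}

\begin{proof}
Let $\delta_e$ be the characteristic function of the multiples of $e$. Then $2w_r(n)=1+\leg{n}{r}+r\delta_r(n)$, and so
\[
2^kw(n)=\sum_{d\mid R}\ \sum_{e\mid R/d}\leg{n}{d}e\,\delta_e(n).
\]
The prime factors of $e$ are inert in $K$, so $e\mid N\fb$ if and only if $\fb=e\fc$ with $\fc$ integral. In that case $N\fb=e^2N\fc$. Since $\epsilon(r)=-1$, we also have $\phi(\fb)=\mu(e)e\,\phi(\fc)$, where $\mu$ is the M\"obius function. Therefore
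\[
2^kD(w,s)=\sum_{d\mid R}L(\ov\phi_d,s)\sum_{e\mid R/d}\mu(e)e^{2-2s}.
\]
Each $L(\ov\phi_d,s)$ is entire. At $s=1$, the inner sum is $1$ if $d=R$ and $0$ otherwise.
\end{proof}

\begin{lem}\label{mass}
For each $\fa\in\fC$, the integer $\sum_{\alpha\in S_\fa}w(N(\alpha\fa))$ is odd.
\end{lem}

\begin{proof}
As $\fa$ is prime to $g$, reduction modulo the primes dividing $g$ defines a surjective homomorphism
\[
\fa^{-1}/g\CO_K\longrightarrow\BF_q\times\prod_{r\mid R}\BF_{r^2},
\]
whose fibres have $N\fa$ elements. The condition $\epsilon(\alpha)=1$ selects $(q-1)/2$ elements of $\BF_q$. If $t$ is the image of $\alpha$ in $\BF_{r^2}$, then $N(\alpha\fa)$ is congruent modulo $r$ to $N\fa\cdot N_{\BF_{r^2}/\BF_r}(t)$. The norm maps $\BF_{r^2}^\times$ onto $\BF_r^\times$, so this is a non-zero square for exactly $(r^2-1)/2$ values of $t$. It vanishes only for $t=0$. The sum in question is thus
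\[
N\fa\cdot\frac{q-1}{2}\prod_{r\mid R}\left(\frac{r^2-1}{2}+\frac{r+1}{2}\right)
=N\fa\cdot\frac{q-1}{2}\prod_{r\mid R}\frac{r(r+1)}{2}.
\]
Every factor is odd, since $\fa$ is prime to $2$, $q\equiv3\bmod4$ and $r\equiv1\bmod4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cong}]
By Lemma~\ref{weight} and Proposition~\ref{formula},
\[
2^{1-k}\,\frac{g\,L(\ov\phi_R,1)}{\Omega_\infty}
=\sum_{\fa\in\fC}\phi(\fa)^{-1}\sum_{\alpha\in S_\fa}w(N(\alpha\fa))\cdot2\CE(P_\alpha).
\]
By Proposition~\ref{eis} and Lemma~\ref{mass}, each inner sum lies in $\msi$ and is congruent to $a_1$ modulo $2\msi$. Each $\phi(\fa)$ is a unit of $\msi$. Finally, $g$ and $\sqrt R$ are square roots of integers congruent to $1$ modulo $4$. They are therefore units of $\msi$ congruent to $1$ modulo $2\msi$, and we may replace $g$ by $\sqrt R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Corollary~\ref{rational}, so both sides of \eqref{eq-cong} lie in $TH$. Let $\CP$ be a prime of $TH$ above $\fP$. For $\fa\in\fC$, the number $\phi(\fa)\in T$ is a unit at $\fP$. The residue field of $\fP$ is $\BF_2$, so $\phi(\fa)\equiv1\bmod\fP$. Theorem~\ref{cong} now gives
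\[
2^{1-k}\,\frac{L(\ov\phi_R,1)\sqrt R}{\Omega_\infty}\equiv h\,a_1\pmod{\CP}.
\]
Since $h$ is odd, this is a unit at $\CP$ by Lemma~\ref{hasse}. The prime $2$ is unramified in $T$ and in $H$, so $\ord_\CP(2)=1$. This proves that the valuation is $k-1$.

In particular, $L(\ov\phi_R,1)\neq0$. This holds for each of the $h$ choices of $\phi$, using its own field $T$ and prime $\fP$. By \eqref{deuring},
\[
L(A^{(R)}/H,1)=\prod_\phi|L(\ov\phi_R,1)|^2\neq0.
\]

For the finiteness we quote the following theorem \cite[Theorem 1.1]{BF}: if $E/H$ is an elliptic curve with complex multiplication by $\CO_K$ such that $H(E_{\mathrm{tors}})/K$ is abelian and $L(E/H,1)\neq0$, then $E(H)$ and $\Sha(E/H)$ are finite. The abelian condition is equivalent to the Hecke character of $E$ factoring through $N_{H/K}$ \cite[\S4]{GS}, so it holds for $E=A^{(R)}$. (For these curves one may equally use the theorem of Gross--Zagier and Kolyvagin, as in \cite[\S1]{KL}.)
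\end{proof}

We close by noting that Theorem~\ref{cong} also explains the role of $\fP$. At any other prime of $T$ above $\fp$, the proof of Proposition~\ref{special} shows that $\phi$ reduces to a non-trivial character of the class group. The sum in \eqref{eq-cong} then reduces to zero, and the valuation of $L(\ov\phi_R,1)\sqrt R/\Omega_\infty$ above that prime is at least $k$.

\begin{thebibliography}{99}

\bibitem{BG} \textit{J.\,Buhler} and \textit{B.\,Gross}, Arithmetic on elliptic curves with complex multiplication. II, Invent.\ Math.\ \textbf{79} (1985), 11--29.

\bibitem{BF} \textit{A.\,Burungale} and \textit{M.\,Flach}, The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication, Camb.\ J.\ Math.\ \textbf{12} (2024), 357--415.

\bibitem{CKLZ} \textit{J.\,Coates}, \textit{M.\,Kim}, \textit{Z.\,Liang} and \textit{C.\,Zhao}, On the $2$-part of the Birch--Swinnerton-Dyer conjecture for elliptic curves with complex multiplication, M\"unster J.\ Math.\ \textbf{7} (2014), 83--103; arXiv:1303.5218.

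\bibitem{CL} \textit{J.\,Coates} and \textit{Y.\,Li}, Non-vanishing theorems for central $L$-values of some elliptic curves with complex multiplication, Proc.\ Lond.\ Math.\ Soc.\ (3) \textbf{121} (2020), 1531--1578.

\bibitem{CL2} \textit{J.\,Coates} and \textit{Y.\,Li}, Non-vanishing theorems for central $L$-values of some elliptic curves with complex multiplication II, arXiv:1904.05756.

\bibitem{CLTZ} \textit{J.\,Coates}, \textit{Y.\,Li}, \textit{Y.\,Tian} and \textit{S.\,Zhai}, Quadratic twists of elliptic curves, Proc.\ Lond.\ Math.\ Soc.\ (3) \textbf{110} (2015), 357--394.

\bibitem{GS} \textit{C.\,Goldstein} and \textit{N.\,Schappacher}, S\'eries d'Eisenstein et fonctions $L$ de courbes elliptiques \`a multiplication complexe, J.\ reine angew.\ Math.\ \textbf{327} (1981), 184--218.

\bibitem{Gross80} \textit{B.\,Gross}, Arithmetic on elliptic curves with complex multiplication, Lecture Notes in Math.\ 776, Springer, 1980.

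\bibitem{Gross82} \textit{B.\,Gross}, Minimal models for elliptic curves with complex multiplication, Compositio Math.\ \textbf{45} (1982), 155--164.

\bibitem{Katz} \textit{N.\,Katz}, $p$-adic properties of modular schemes and modular forms, in: Modular functions of one variable III, Lecture Notes in Math.\ 350, Springer, 1973, 69--190.

\bibitem{KL} \textit{Y.\,Kezuka} and \textit{Y.-X.\,Li}, Non-vanishing of central $L$-values of the Gross family of elliptic curves, arXiv:2305.08689.

\bibitem{LangA} \textit{S.\,Lang}, Algebra, revised 3rd ed., Grad.\ Texts in Math.\ 211, Springer, 2002.

\bibitem{LangE} \textit{S.\,Lang}, Elliptic functions, 2nd ed., Grad.\ Texts in Math.\ 112, Springer, 1987.

\bibitem{RV} \textit{F.\,Rodriguez Villegas}, On the square root of special values of certain $L$-series, Invent.\ Math.\ \textbf{106} (1991), 549--573.

\bibitem{Ro} \textit{D.\,Rohrlich}, The non-vanishing of certain Hecke $L$-functions at the center of the critical strip, Duke Math.\ J.\ \textbf{47} (1980), 223--232.

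\bibitem{Sil1} \textit{J.\,Silverman}, The arithmetic of elliptic curves, 2nd ed., Grad.\ Texts in Math.\ 106, Springer, 2009.

\bibitem{Sil2} \textit{J.\,Silverman}, Advanced topics in the arithmetic of elliptic curves, Grad.\ Texts in Math.\ 151, Springer, 1994.

\bibitem{Weil} \textit{A.\,Weil}, Elliptic functions according to Eisenstein and Kronecker, Springer, 1976.

\bibitem{Yang} \textit{T.\,Yang}, Nonvanishing of central Hecke $L$-values and rank of certain elliptic curves, Compositio Math.\ \textbf{117} (1999), 337--359.

\bibitem{Zhao} \textit{C.\,Zhao}, A criterion for elliptic curves with lowest $2$-power in $L(1)$, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{121} (1997), 385--400.

\end{thebibliography}

\end{document}
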